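\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\B}{\mathbb{B}(u)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\eigmin}{\operatorname{eigmin}}

\title{Variation of constants and censored quantile regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With conditionally independent censoring, regression quantiles can be estimated by solving an integral equation in the probability level. Huang (2010) showed that the population equation identifies the quantile coefficient, and that the estimator is uniformly consistent and asymptotically Gaussian. The existing proof treats these claims separately and requires special care near the 0th quantile. We derive all three from a single deterministic expansion, obtained by variation of constants. The error committed near the 0th quantile enters this expansion only through an integral, so no equicontinuity is needed there. The sole probabilistic input is the standard limit theory for empirical processes indexed by half-spaces. We also show how to avoid a Lipschitz property that the original proof uses without verification.
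\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62N02; secondary 62G20.

\noindent\textit{Key words and phrases.} Bahadur representation, estimating integral equation, regression quantile, variation of constants, weak convergence.

\section{Introduction}\label{sec1}

Quantile regression [Koenker and Bassett (1978)] lets a covariate act differently on short and long survivors, which is a main reason for its use in survival analysis. Under right censoring, the estimate at one probability level typically depends on the estimates at all lower levels. Large-sample theory must then control errors that accumulate from the 0th quantile, where the design may degenerate and the intercept may be infinite.

Let $T$ and $C$ be the survival and censoring times. One observes $X=T\wedge C$, $\Delta=I(T\le C)$ and a $p$-vector $Z$ whose first component is 1. Let $F_Z$ and $G_Z$ be the distribution functions of $T$ and $C$ given $Z$, and put $Q_Z(\tau)=\sup\{t:F_Z(t)\le\tau\}$. The model and the censoring mechanism are
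\begin{equation}\label{model}
Q_Z(\tau)=Z^\top\beta_0(\tau)\quad\forall\tau\in[0,1),\qquad\qquad T\perp C\mid Z.
\end{equation}

Portnoy (2003) fitted this model by redistributing censored mass, assuming that the lowest quantiles are free of censoring. Peng and Huang (2008) solved a martingale estimating equation on a grid and studied their estimator by induction along the grid. Huang (2010) removed the grid and allowed the 0th quantile to be finite or infinite. His Theorem 2 is the subject of this article. Its proof obtains identifiability from the Picard--Lindel\"of theorem, and consistency from Gronwall's inequality and a subsequence argument. Weak convergence rests on an equicontinuity lemma valid down to $\tau=0$, followed by the martingale central limit theorem, product integration and the delta method; for these last steps the reader is referred to Peng and Huang (2008). Bahadur representations for related estimators are due to Volgushev, Wagener and Dette (2014), He et al.\ (2022) and Huang et al.\ (2026). These results start at a positive level below which there is no censoring, and so do not face the difficulty at zero.

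This article makes two contributions. The first is a shorter proof of Huang's theorem. We show that a path which nearly solves the population equation has an error that is, to first order, an explicit linear function of its residual. The three assertions then correspond to a residual that is zero, that tends to zero, and that is of order $n^{-1/2}$. The second contribution is a direct treatment of the one step at which the original proof takes a Lipschitz property for granted. The expansion is stated in Section~\ref{sec2} and the theorem in Section~\ref{sec3}, and Section~\ref{sec4} discusses their scope. Appendices~\ref{appA}--\ref{appC} contain the whole proof on the footing of the original one. Appendix~\ref{appD} is needed only for the second contribution.

\section{Integral equation and its linearization}\label{sec2}

\subsection{Estimating integral equation}

Put $\Lambda(\tau)=-\log(1-\tau)$. The population equation of Huang (2010) is
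\begin{multline}\label{pop}
E\bigl(Z\Delta[I\{X<Z^\top\beta(\tau)\}+I\{X=Z^\top\beta(\tau)\}\eta_Z(\tau)]\bigr)\\
=E\int_0^\tau Z[I\{X\ge Z^\top\beta(\nu)\}-I\{X=Z^\top\beta(\nu)\}\eta_Z(\nu)]\,d\Lambda(\nu),
\end{multline}
where $\beta$ is cadlag and $\eta_Z(\tau)\in[0,1]$. Given i.i.d.\ data $(X_i,\Delta_i,Z_i)$, $i=1,\dots,n$, an estimator $\hb$ is any cadlag solution of
\begin{multline}\label{emp}
\sum_{i=1}^n Z_i\Delta_i[I\{X_i<Z_i^\top\beta(\tau)\}+I\{X_i=Z_i^\top\beta(\tau)\}w_i(\tau)]\\
=\sum_{i=1}^n\int_0^\tau Z_i[I\{X_i\ge Z_i^\top\beta(\nu)\}-I\{X_i=Z_i^\top\beta(\nu)\}w_i(\nu)]\,d\Lambda(\nu)
\end{multline}
with $w_i(\tau)\in[0,1]$. Following Peng and Huang (2008), we work with
\[
\Gamma_1(b)=E\{Z\Delta I(X\le Z^\top b)\},\qquad \Gamma_2(b)=E\{ZI(X\ge Z^\top b)\}
\]
and their sample versions $\widehat\Gamma_1$ and $\widehat\Gamma_2$.

\subsection{Regularity conditions}\label{sec22}

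Write $v^{\otimes2}=vv^\top$, $\overline F_Z=1-F_Z$ and $\overline G_Z=1-G_Z$. Let $\overline\tau$ be the supremum of the levels $\tau$ at which $E[Z^{\otimes2}I\{C\ge Q_Z(\tau)\}]$ is nonsingular. For $u<\overline\tau$, a parameter space is a set
\[
\B=\bigl\{b\in\mathbb R\times\mathbb C_{p-1}:\ \eigmin E[Z^{\otimes2}I\{Q_Z(0)\le Z^\top b\le Q_Z(1-)\wedge C\}]>c(u)\bigr\}
\]
that contains $\beta_0(\tau)$ for $0<\tau\le u$. Here eigmin is the smallest eigenvalue, $\mathbb C_{p-1}\subset\mathbb R^{p-1}$ is compact, and $0<c(u)<\eigmin E[Z^{\otimes2}I\{C\ge Q_Z(u)\}]$. The conditions of Huang (2010) are as follows.
\begin{enumerate}
\item[C1.] $\overline\tau>0$, and $\|Z\|\le M$ for a constant $M$.
\item[C2.] The densities $f_Z$ of $F_Z$ and $g_Z$ of $G_Z$ exist and are uniformly bounded and continuous.
\item[C3.] $\beta_0$ is Lipschitz on each compact subinterval of $(0,1)$.
\item[C4.] For some $u\in(0,\overline\tau)$ and some $\B$, the matrix $\Psi(b)=B(b)A(b)^{-1}$ is bounded on the interior of $\B$, where
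\[
A(b)=E\{Z^{\otimes2}(\overline G_Zf_Z)(Z^\top b)\},\qquad B(b)=E\{Z^{\otimes2}(\overline F_Zg_Z)(Z^\top b)\}.
\]
\end{enumerate}

Two tacit points need to be spelled out. First, solutions of (\ref{pop}) and (\ref{emp}) are sought in the parameter space. They take values in $\B$ on $(0,u]$ and are otherwise arbitrary. The original proof has the same scope, as it applies to them the inverse of $\Gamma_1$ on $\B$.

Second, C4 concerns interior points only, so it has to be linked to the true path. When $\beta_0(0)$ is not finite, we accept \emph{either} of the following readings.
\begin{enumerate}
\item[(a)] C4 as it is applied in Huang [(2010), Appendix D]: $\Psi\{\beta_0(\cdot)\}$ is bounded on $(0,u]$, and $\|\Gamma_2(b)-\Gamma_2(b')\|\le L\|\Gamma_1(b)-\Gamma_1(b')\|$ on $\B$ for a constant $L$.
\item[(b)] C4 as it is written, with the usual understanding that the true value is interior: the slope vectors of $\beta_0(\tau)$, $0<\tau\le u$, keep a positive distance from the boundary of $\mathbb C_{p-1}$.
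\end{enumerate}
Huang infers the inequality in (a) from the bounded derivative of $\Gamma_2\circ\Gamma_1^{-1}$. The domain of this map need not be convex, which is why we also treat (b). When $\beta_0(0)$ is finite, we need neither reading, nor the bound on $\Psi$.

\subsection{Linearization}

Assume (\ref{model}) and C1--C4 from now on. By dominated convergence, $\Gamma_1$ and $\Gamma_2$ have the bounded continuous derivatives $A$ and $-A-B$. The terms in $\eta_Z$ vanish, so (\ref{pop}) says that the \emph{residual}
\[
\rho(\tau)=\Gamma_1\{\beta(\tau)\}-\int_0^\tau\Gamma_2\{\beta(\nu)\}\,d\Lambda(\nu)
\]
is zero. This is the case for $\beta_0$. Indeed, given $(C,Z)$, $T$ has the law of $Q_Z$ at a uniform level, whence
\[
\Pr\{\Delta=1,\,X\le Q_Z(\tau)\mid Z\}=\int_0^\tau\overline G_Z\{Q_Z(\nu)\}\,d\nu=\int_0^\tau\Pr\{X\ge Q_Z(\nu)\mid Z\}\,d\Lambda(\nu).
\]

Fix $u'\in(u,\overline\tau)$. The function $m(\tau)=EQ_Z(\tau)$ is strictly increasing and locally Lipschitz on $(0,1)$. Put
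\[
D_h(\tau)=m(\tau+h)-m(\tau-h),\qquad A_0(\tau)=A\{\beta_0(\tau)\},\qquad J(\tau)=I_p+\Psi\{\beta_0(\tau)\},
\]
where $I_p$ is the identity matrix.

\begin{lemma}\label{lem1}
For $b\in\mathbb R^p$ and $\tau\in(0,u]$, let $e_j=\Gamma_j(b)-\Gamma_j\{\beta_0(\tau)\}$, $j=1,2$.
\begin{enumerate}
\item[(i)] There is a constant $k$ such that, whenever $0<h<\tau\wedge(u'-u)$,
\[
\|e_1\|\le h/k\quad\text{implies}\quad\|b-\beta_0(\tau)\|\le kD_h(\tau).
\]
\item[(ii)] $A_0(\tau)$ is nonsingular. For each $l>0$, uniformly in $\tau\in[l,u]$ as $e_1\to0$,
\[
b-\beta_0(\tau)=A_0(\tau)^{-1}e_1+o(\|e_1\|),\qquad e_2=-J(\tau)e_1+o(\|e_1\|).
\]
\end{enumerate}
\end{lemma}

Call a Borel function $\beta:(0,u]\to\B$ a \emph{path}. Write $e_j(\tau)$ for $e_j$ at $b=\beta(\tau)$, and $|\cdot|$ for the supremum norm on $(0,u]$. The next lemma is the only place where the parameter space and the bound on $\Psi$ are used.

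\begin{lemma}\label{lem2}
$J$ is integrable on $(0,u]$. For every $\eta>0$ there is $\delta\in(0,u]$ such that, for all small $\epsilon>0$, every path with $|e_1|\le\epsilon$ satisfies $\int_0^\delta\|e_2(\nu)\|\,d\nu\le\eta\epsilon$.
\end{lemma}

Under reading (a) this is immediate, since $J$ is bounded and $\|e_2\|\le L\epsilon$. The other cases are proved in Appendix~\ref{appD}.

As $J$ is integrable, the linear equation $U(\tau)=I_p+\int_0^\tau UJ\,d\Lambda$ has a unique absolutely continuous solution on $[0,u]$. It is invertible by Liouville's formula $\det U(\tau)=\exp\int_0^\tau\operatorname{tr}J\,d\Lambda$. Thus
\begin{equation}\label{Ldef}
(\cL\rho)(\tau)=\rho(\tau)-U(\tau)^{-1}\int_0^\tau U(\nu)J(\nu)\rho(\nu)\,d\Lambda(\nu)
\end{equation}
defines a bounded linear operator on bounded Borel functions.

\begin{prop}\label{prop1}
Uniformly over all paths, $|e_1-\cL\rho|=o(|\rho|)$ as $|\rho|\to0$. In particular, $\rho=0$ implies $e_1=0$.
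\end{prop}

\section{Asymptotic study}\label{sec3}

Let $\mathbb G_{jn}=n^{1/2}(\widehat\Gamma_j-\Gamma_j)$, $j=1,2$. For a path $\beta$, define
\[
W_n[\beta](\tau)=\mathbb G_{1n}\{\beta(\tau)\}-\int_0^\tau\mathbb G_{2n}\{\beta(\nu)\}\,d\Lambda(\nu).
\]
Statements in probability refer to outer probability where necessary.

\begin{theorem}[Huang (2010), Theorem 2]\label{thm1}
Assume (\ref{model}) and \textup{C1--C4}, understood as in Section~\ref{sec22}. Every solution of (\ref{pop}) coincides with $\beta_0$ on $(0,u]$. For any solutions $\hb$ of (\ref{emp}) and any $l\in(0,u)$,
\[
\sup_{\tau\in[l,u]}\|\hb(\tau)-\beta_0(\tau)\|\to0\quad\text{almost surely}.
\]
Moreover, uniformly on $[l,u]$,
\begin{equation}\label{bahadur}
n^{1/2}(\hb-\beta_0)=-A_0^{-1}\cL W_n[\beta_0]+o_p(1),
\end{equation}
and this process converges weakly in $\ell^\infty([l,u])^p$ to a centered Gaussian process.
\end{theorem}

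\begin{remark}
The main saving is visible in (\ref{Ldef}). For $\tau\ge l$, the values of $\rho$ near zero affect $\cL\rho(\tau)$ only through an integral. It is therefore enough that the empirical processes be bounded there. Their equicontinuity is used only at levels where $\hb$ is already known to be consistent, and Lemma 2 of Huang (2010) is not needed.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Measuring the error through $\Gamma_1$ is the idea of Peng and Huang (2008), and the treatment of ties follows Huang (2010). The operator $\cL$ appears in product-integral form in this literature; see in particular Volgushev, Wagener and Dette (2014). Variation of constants and continuation are classical tools for differential equations, and differentiating an estimator as a functional is in the tradition of Gill (1989). The use of monotonicity in Lemma~\ref{lem1} is akin to the convexity arguments of Pollard (1991).
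\end{remark}

\section{Discussion}\label{sec4}

Proposition~\ref{prop1} involves no sampling, and it asks nothing of a path except membership in the parameter space. Since that membership enters only through Lemma~\ref{lem2}, it is needed only on a fixed initial interval, however short. It is not needed at all if the inequality in (a) holds on the whole of $\mathbb R^p$ and $\Psi\{\beta_0(\cdot)\}$ is bounded.

We make no claim in two situations, neither of which is reached by the original proof. One is that of solutions that leave the parameter space arbitrarily close to level zero, into a region on which nothing is assumed. The other is that of an infinite 0th quantile when neither (a) nor (b) holds. For example, C4 says nothing about $\Psi$ if $\mathbb C_{p-1}$ has empty interior.

\appendix

\section{Proof of Lemma \ref{lem1}}\label{appA}

Let $\lambda=\eigmin E[Z^{\otimes2}I\{C\ge Q_Z(u')\}]>0$. For a unit vector $v$ and $a>0$, the event
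\[
\mathcal E_v=\{C\ge Q_Z(u'),\ |Z^\top v|\ge a\}
\]
satisfies $\lambda\le a^2+M^2\Pr(\mathcal E_v)$. Fix $a\in(0,1)$ so small that $\Pr(\mathcal E_v)\ge a$ for all $v$. Then $E|Z^\top w|\ge a^2\|w\|$ for all $w$. Since quantiles increase, it follows that
\begin{equation}\label{bv}
\|\beta_0(\tau_2)-\beta_0(\tau_1)\|\le a^{-2}\{m(\tau_2)-m(\tau_1)\},\qquad 0<\tau_1<\tau_2<1.
\end{equation}

For (i), take $k=2M/a^3$. Write $b=\beta_0(\tau)+rv$ with $\|v\|=1$, and suppose that $r>kD_h(\tau)$. On $\mathcal E_v$, (\ref{bv}) gives
\[
|Z^\top b-Q_Z(\tau)|\ge ar>Q_Z(\tau+h)-Q_Z(\tau-h).
\]
The interval between $Q_Z(\tau)$ and $Z^\top b$ then contains $(Q_Z(\tau-h),Q_Z(\tau)]$ or $(Q_Z(\tau),Q_Z(\tau+h)]$. Each of these lies below $C$ and contains $T$ with probability $h$, given $(C,Z)$. Because $Z^\top b-Q_Z(\tau)$ has the sign of $Z^\top v$,
\[
v^\top e_1=E\bigl[|Z^\top v|\,\Delta\,I\{T\text{ lies between }Q_Z(\tau)\text{ and }Z^\top b\}\bigr]\ge a^2h>h/k.
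\]

For (ii), C3 gives $D_h(\tau)=O(h)$ uniformly on $[l,u]$. Apply (i) with $h=k\|e_1\|$, or with $h\downarrow0$ if $e_1=0$, to get $\|b-\beta_0(\tau)\|=O(\|e_1\|)$ uniformly. Letting $b$ approach $\beta_0(\tau)$ along a line shows that $A_0(\tau)$ is nonsingular. Both expansions now follow from the continuous differentiability of $\Gamma_1$ and $\Gamma_2$ and the compactness of $\beta_0([l,u])$. \qed

\section{Proof of Proposition \ref{prop1}}\label{appB}

Uniformly over paths,
\begin{equation}\label{rem}
\int_0^u\|e_2+Je_1\|\,d\nu=o(|e_1|)\qquad\text{as }|e_1|\to0.
\end{equation}
Indeed, given $\eta>0$, Lemma~\ref{lem2} provides $\delta$ for which $(0,\delta]$ contributes at most $2\eta|e_1|$. By Lemma~\ref{lem1}(ii), $[\delta,u]$ contributes $o(|e_1|)$.

Since $\beta_0$ has zero residual, the function $y=e_1-\rho$ equals $\int_0^\tau e_2\,d\Lambda$. It is absolutely continuous, with $y(0)=0$. The product rule gives $d(Uy)=U(e_2+Je_1-J\rho)\,d\Lambda$, that is,
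\begin{equation}\label{voc}
e_1(\tau)=(\cL\rho)(\tau)+U(\tau)^{-1}\int_0^\tau U(e_2+Je_1)\,d\Lambda.
\end{equation}
In view of (\ref{rem}), it remains to show that $|e_1|=O(|\rho|)$.

Let $K_0$ be the norm of $\cL$, and let $|\cdot|_t$ be the supremum norm on $(0,t]$. Apply (\ref{rem}) to the path that follows $\beta$ up to $t$ and $\beta_0$ afterwards. By (\ref{voc}), there is $\epsilon_0>0$, independent of $\beta$ and $t$, such that
\begin{equation}\label{boot}
|e_1|_t\le\epsilon_0\quad\Longrightarrow\quad|e_1|_t\le K_0|\rho|+\tfrac12|e_1|_t\quad\Longrightarrow\quad|e_1|_t\le2K_0|\rho|.
\end{equation}
Let $(2K_0+2)|\rho|<\epsilon_0$, and suppose that $\|y\|$ reaches $\epsilon_0-|\rho|$. At the first level $t$ where it does so, $|e_1|_t\le\epsilon_0$. Then (\ref{boot}) gives $\|y(t)\|\le(2K_0+1)|\rho|<\epsilon_0-|\rho|$, a contradiction. Hence $|e_1|\le\epsilon_0$, and (\ref{boot}) yields $|e_1|\le2K_0|\rho|$. \qed

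\section{Proof of Theorem \ref{thm1}}\label{appC}

The components of $Z\Delta I(X\le Z^\top b)$ and $ZI(X\ge Z^\top b)$, $b\in\mathbb R^p$, form bounded VC-subgraph classes. Such classes are Glivenko--Cantelli and Donsker [van der Vaart and Wellner (1996), Sections 2.4--2.6]. By C2, the squared $L_2$ distance between the members indexed by $b$ and $b'$ is $O(\|b-b'\|)$. We thus have the following facts.
\begin{enumerate}
\item[E1.] $S_n=\max_j\sup_b\|\mathbb G_{jn}(b)\|$ is $O_p(1)$, and it is $o(n^{1/2})$ almost surely.
\item[E2.] $(\mathbb G_{1n},\mathbb G_{2n})$ converges weakly, in the supremum norm, to a tight centered Gaussian process with continuous paths. Also, $\sup_{\|b-b'\|\le r_n}\|\mathbb G_{jn}(b)-\mathbb G_{jn}(b')\|=o_p(1)$ whenever $r_n\to0$.
\end{enumerate}

\subsection*{Identifiability}

A solution of (\ref{pop}) has $\rho=0$. Proposition~\ref{prop1} gives $e_1=0$, and Lemma~\ref{lem1} gives $\beta=\beta_0$ on $(0,u]$.

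\subsection*{Consistency}

Almost surely, no $b$ satisfies $X_i=Z_i^\top b$ for more than $p$ indices. To see this, note that any $p+1$ covariate vectors obey a nontrivial linear relation. The corresponding $X_i$ obey that same relation with conditional probability zero, by C2. The terms in $w_i$ are therefore uniformly bounded in (\ref{emp}), and the residual $\rho_n$ of $\hb$ satisfies
\begin{equation}\label{resid}
n^{1/2}\rho_n=-W_n[\hb]+O(n^{-1/2})\qquad\text{uniformly on }(0,u].
\end{equation}
By E1, $|\rho_n|\to0$ almost surely. Proposition~\ref{prop1} and Lemma~\ref{lem1}(ii) then give strong uniform consistency on $[l,u]$, for every $l>0$.

\subsection*{Weak convergence}

By E1 and (\ref{resid}), $|\rho_n|=O_p(n^{-1/2})$. The same two results therefore give
\[
n^{1/2}(\hb-\beta_0)=-A_0^{-1}\cL W_n[\hb]+o_p(1)\qquad\text{uniformly on }[l,u].
\]
To replace $\hb$ by $\beta_0$ on the right, fix $\delta\in(0,l)$ and put
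\[
\omega_n(\delta)=\max_j\sup_{\tau\in[\delta,u]}\|\mathbb G_{jn}\{\hb(\tau)\}-\mathbb G_{jn}\{\beta_0(\tau)\}\|.
\]
This is $o_p(1)$, by E2 and consistency on $[\delta,u]$. Splitting the integrals in $W_n$ and $\cL$ at $\delta$ yields
\[
\sup_{[l,u]}\bigl\|\cL W_n[\hb]-\cL W_n[\beta_0]\bigr\|\le K\Bigl\{\omega_n(\delta)+S_n\int_0^\delta(1+\|J\|)\,d\nu\Bigr\},
\]
where $K$ is independent of $n$ and $\delta$. Letting $n\to\infty$ and then $\delta\downarrow0$ proves (\ref{bahadur}).

Finally, $A_0^{-1}\cL W_n[\beta_0]$ is the image of $(\mathbb G_{1n},\mathbb G_{2n})$ under a fixed bounded linear map, defined on bounded Borel functions. By E2 and the continuous mapping theorem, it converges weakly to a centered Gaussian process. \qed

\section{Proof of Lemma \ref{lem2} without the Lipschitz property}\label{appD}

By (\ref{bv}) and the right continuity of $Q_Z$, $\beta_0(0)$ is finite exactly when $m(0+)>-\infty$. Let $|e_1|\le\epsilon$ and $h=2k\epsilon$. We take $\delta$ small first and then $h$ small. Constants $K$ depend on neither of them, nor on the path.

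\subsection*{Finite 0th quantile}

In Lemma~\ref{lem1}(i), let $b\to\beta_0(\tau)$ along a unit vector $v$, with $k\|e_1\|$ in the role of $h$. This gives $1\le2k^2m'(\tau)\|A_0(\tau)v\|$ wherever $m'$ exists. Hence $\|J\|\le K(1+m')$ almost everywhere, and $J$ is integrable.

For $\nu>h$, Lemma~\ref{lem1}(i) and the boundedness of $A+B$ give $\|e_2(\nu)\|\le KD_h(\nu)$. Therefore
\[
\int_h^\delta\|e_2\|\,d\nu\le K\Bigl(\int_{\delta-h}^{\delta+h}m\,d\nu-\int_0^{2h}m\,d\nu\Bigr)\le2Kh\{m(\delta+h)-m(0)\},
\]
which is an arbitrarily small multiple of $\epsilon$.

For $\nu\le h$, write $\beta(\nu)=\beta_0(0)+rv$ with $r\ge0$ and $\|v\|=1$. The definition of $\B$ and the first step of Appendix~\ref{appA} give a constant $a'>0$ such that
\[
\Pr\{Q_Z(0)+a'r\le Z^\top\beta(\nu)\le C\}\ge a'.
\]
Put $t=3h/a'$. If $a'r\ge M\|\beta_0(t)-\beta_0(0)\|$, then $Q_Z(t)\le Z^\top\beta(\nu)\le C$ on this event. The first component of $\Gamma_1\{\beta(\nu)\}$ is then at least $a't=3h$, whereas it cannot exceed $\nu+\epsilon\le2h$. Thus $r\to0$ uniformly as $h\to0$, and $\int_0^h\|e_2\|\,d\nu=o(\epsilon)$.

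\subsection*{Infinite 0th quantile, under (b)}

Set $m(\tau)=-\infty$ for $\tau\le0$. Since slopes are bounded, there is $R$ such that $|Z^\top b-EZ^\top b|\le R$ for all $b\in\B$. In particular, $|Q_Z(\tau)-m(\tau)|\le R$ on $(0,u]$ and $Q_Z(0)=-\infty$.

By (b), choose $r>0$ so that all points within $2kr$ of any $\beta_0(\nu)$, $\nu\le u$, have slopes in $\mathbb C_{p-1}$. For $\nu\le\delta$ with $\delta$ small, such points also satisfy $Z^\top b\le Q_Z(u)$, and so belong to $\B$. The closed ball $\mathcal K_\nu$ with center $\beta_0(\nu)$ and radius $kr$ is thus interior to $\B$. By C4, $J$ is bounded on $(0,\delta]$. Being continuous on $(0,u]$, it is integrable. We now divide the levels $\nu\le\delta$ into two sets.

\emph{Levels with $D_h(\nu)\le r$.} Let $O$ be the open ball with center $\Gamma_1\{\beta_0(\nu)\}$ and radius $2\epsilon$. Lemma~\ref{lem1}(i) places $\Gamma_1^{-1}(O)$ inside $\mathcal K_\nu$, where $A$ is positive definite. The part of $O$ in the range of $\Gamma_1$ is open by the inverse function theorem, and closed in $O$ by compactness of $\mathcal K_\nu$. It is therefore all of $O$. Also, $\Gamma_1$ is injective on $\mathcal K_\nu$, because $(b'-b)^\top\{\Gamma_1(b')-\Gamma_1(b)\}>0$ for distinct points there. So $\Gamma_2\circ\Gamma_1^{-1}$ is defined on the convex set $O$ and has the bounded derivative $-I_p-\Psi$. The mean value theorem gives $\|e_2(\nu)\|\le K\epsilon$, and these levels contribute at most $K\delta\epsilon$.

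\emph{Levels with $D_h(\nu)>r$.} Both $Q_Z(\nu)$ and $Z^\top\beta(\nu)$ lie in the interval
\[
N_\nu=[m(\nu-h)-3R,\ m(\nu+h)+3R].
\]
For otherwise $Z^\top\beta(\nu)$ would be above $Q_Z(\nu+h)$ for all $Z$, or below $Q_Z(\nu-h)$ for all $Z$. The first component of $e_1(\nu)$ would then have modulus at least $h\Pr\{C\ge Q_Z(u')\}\ge ah>\epsilon$. It follows that $\|e_2(\nu)\|\le M\Pr(X\in N_\nu)$.

Fix $x$. If $x\in N_\nu$, then $[m(\nu-h),m(\nu+h)]$, being longer than $r$, contains a point $x+jr$ with $j$ an integer and $|j|\le3R/r+1$. Since $m$ is strictly increasing on $(0,1)$, each such point is covered for a set of levels of measure at most $2h$. By Fubini's theorem, these levels contribute at most
\[
Kh\Pr\{X\le m(\delta+h)+3R\}.
\]
As $m(0+)=-\infty$, this too is an arbitrarily small multiple of $\epsilon$. \qed

\end{document}
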